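# Multiplier Hopf algebras in locally compact quantum groups: automatic positivity, uniqueness and existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every non-zero regular multiplier Hopf algebra imbedded in the reduced C\*-algebra of a locally compact quantum group is self-adjoint, and that the Haar weight restricts to a non-zero positive integral on it. This removes the non-vanishing hypothesis from the main theorem of De Commer and Van Daele and strengthens its conclusion. We also prove that a dense multiplier Hopf algebra is unique and contains all the others. If the C\*-algebra contains a group-like projection, a dense one exists exactly when the quantum group is regular.

## 1. Introduction

Let $(M,\Delta)$ be a locally compact quantum group [KV1, KV2], with reduced C\*-algebra $A\subset M$ and left Haar weight $\varphi$. Write $\mathscr N_\varphi$ and $\mathscr M_\varphi$ for the square integrable and the integrable elements of $M$. Products of subspaces denote linear spans, and $\odot$ is the algebraic tensor product.

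Following [DV], call a non-zero subalgebra $B\subset M$ **imbedded** if it carries a regular multiplier Hopf algebra structure whose four canonical bijections of $B\odot B$ are given by

$$\Delta(a)(1\otimes b),\qquad \Delta(a)(b\otimes1),\qquad (1\otimes b)\Delta(a),\qquad (b\otimes1)\Delta(a).$$

Call $B$ **proper** if it is imbedded and $B\subset A$. We do not assume that $B$ is self-adjoint or that it has any involution.

A *\*-algebraic quantum group* is a multiplier Hopf \*-algebra with a non-zero positive left integral. It has a completion, which is a locally compact quantum group [KVD]. We call such completions **algebraic**.

### Previous results

The best general result that I know is the main theorem of De Commer and Van Daele [DV, Theorem 2.10]. A proper $B$ lies in $\mathscr M_\varphi$. *If moreover $\varphi|_B\ne0$*, then $\varphi|_B$ is a left integral and $B$ inherits the analytic structure of $M$. They leave open whether $\varphi|_B$ can vanish. To obtain a \*-algebraic quantum group and identify its completion, they assume that $B$ is self-adjoint and dense [DV, Corollary 2.11].

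Existence and uniqueness of a dense multiplier Hopf \*-algebra are known in special cases.

- For compact quantum groups, existence is due to Woronowicz, and uniqueness is proved in [BMT, Theorem 5.1]. Here self-adjointness of Hopf subalgebras follows from the unitarizability of corepresentations; see also [So].
- For a locally compact group $G$, Landstad and Van Daele [LV1] proved that $C_0(G)$ and $C_r^*(G)$ contain a dense multiplier Hopf \*-algebra exactly when $G$ has a compact open subgroup, and that it is then unique.

### New results

**Theorem A.** *For an imbedded algebra $B\subset M$, the following are equivalent.*

1. *$B\cap A\neq\{0\}$.*
2. *$B\cap\mathscr N_\varphi\ne\{0\}$.*
3. *$B$ is a \*-subalgebra of $A\cap\mathscr M_\varphi$, and it is a \*-algebraic quantum group with positive left integral $\varphi|_B\neq 0$.*

*In that case $B$ is invariant under the unitary antipode, under the analytic extensions of the modular and scaling groups, and under multiplication by all complex powers of the modular element $\delta$. It is spanned by joint eigenvectors, with positive eigenvalues, of $S^2$, the two modular automorphisms, and left and right multiplication by $\delta$. Its norm closure and its σ-weak closure are its reduced C\*-algebra and its von Neumann algebra.*

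**Theorem B.** *Let $B$ be proper, and let $B'$ be an imbedded algebra contained in the σ-weak closure of $B$. Then $BB'+B'B\subset B$. If $B'$ is proper, then $B'\subset B$. In particular, a proper algebra is determined by its closure.*

**Corollary.** *Let $(M,\Delta)$ be the completion of a \*-algebraic quantum group $\mathcal O$.*

1. *$\mathcal O$ contains every proper algebra, and it is the only dense one.*
2. *Every isomorphism between two such completions restricts to an isomorphism of the \*-algebraic quantum groups.*
3. *For every point-norm continuous one-parameter automorphism group of $(A,\Delta)$, the algebra $\mathcal O$ is spanned by eigenvectors.*

A *group-like projection* is a projection $h\neq0$ with $\Delta(h)(1\otimes h)=h\otimes h=\Delta(h)(h\otimes1)$. In $C_0(G)$ these are the indicator functions of compact open subgroups [LV2].

**Theorem C.** *Suppose that $A$ contains a group-like projection. Then $(M,\Delta)$ is algebraic if and only if it is regular in the sense of Baaj and Skandalis.*

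Theorems B and C extend the uniqueness theorem and the construction of [LV1] from groups and their duals to quantum groups.

Two examples show that the hypotheses of Theorem A are needed. The trigonometric polynomials in $L^\infty(\mathbb R)$ form an imbedded algebra with no non-zero integrable element. For $z\mathbb C[z]\subset C(\mathbb T)$, the four canonical maps are defined and injective but not surjective; this algebra is not self-adjoint, and the Haar state vanishes on it.

We do not settle the separate question in [DV] of whether an imbedded algebra with $B\cap A=\{0\}$ is invariant under the scaling group.

The main new step is Lemma 6. The counits of two different imbedded algebras are compatible on mixed products. This puts certain spaces of mixed products inside the fixed space of a compact operator, so these spaces are finite-dimensional.

## 2. Conventions and quoted results

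We use the standard theory of [KV1, KV2]. Let $(H,\Lambda)$ be the GNS construction of $\varphi$, with modular group $\sigma$ and modular conjugation $J$. The antipode $S=R\tau_{-i/2}$ is injective and anti-multiplicative, and its domain is an algebra. The right Haar weight is $\psi=\varphi R$. The unitary antipode satisfies $\Delta R=\mathrm{flip}\circ(R\otimes R)\Delta$.

The multiplicative unitary $W$ satisfies

$$W^*(\Lambda x\otimes\Lambda y)=(\Lambda\otimes\Lambda)(\Delta(y)(x\otimes1)),\qquad \Delta(x)=W^*(1\otimes x)W.$$

Put $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$ and $u(\xi,\eta)=(\iota\otimes\omega_{\xi,\eta})(W^*)$. These elements span a dense subspace of $A$. We have

$$u(\Lambda a,\Lambda b)=(\iota\otimes\varphi)((1\otimes b^*)\Delta(a))\qquad(a,b\in\mathscr N_\varphi),\tag{1}$$

$$S(u(\xi,\eta)^*)=u(\eta,\xi),\tag{2}$$

$$S\big((\psi\otimes\iota)((a^*\otimes1)\Delta(b))\big)=(\psi\otimes\iota)(\Delta(a^*)(b\otimes1))\qquad(a,b\in\mathscr N_\psi).\tag{3}$$

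Let $a,a_k\in\mathscr N_\varphi$ and $c,c_k\in M$. By (1) and continuity in $\eta$,

$$\begin{aligned}
\Delta(a)(c\otimes1)=\textstyle\sum_k c_k\otimes a_k&\ \Longrightarrow\ u(\Lambda a,\eta)\,c=\textstyle\sum_k\langle\Lambda a_k,\eta\rangle c_k,\\
(c\otimes1)\Delta(a)=\textstyle\sum_k c_k\otimes a_k&\ \Longrightarrow\ c\,u(\Lambda a,\eta)=\textstyle\sum_k\langle\Lambda a_k,\eta\rangle c_k.
\end{aligned}\tag{4}$$

All sums in this paper are finite, and a bar over a subspace denotes norm closure.

For $\omega\in M_*$ put

$$L_\omega=(\omega\otimes\iota)\Delta,\qquad T_\omega=(\iota\otimes\omega)\Delta,\qquad L(x)=\{L_\omega(x):\omega\in M_*\}.$$

The maps $L_\rho$ and $T_\omega$ commute and preserve $A$, and $RT_\omega R=L_{\omega R}$. By left invariance, $L_\omega$ preserves $\mathscr N_\varphi$ and $\mathscr M_\varphi$, and $\varphi L_\omega=\omega(1)\varphi$ on $\mathscr M_\varphi$. We also use the KMS identity $\varphi(xa)=\varphi(\sigma_i(a)x)$, valid for $x\in\mathscr M_\varphi$ and $\sigma$-entire $a$.

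Let $B$ be imbedded, with counit $\varepsilon$. Then $B^*$ is also imbedded. Every finite subset of $B$ has a left local unit and a right local unit in $B$ [DVZ, Proposition 2.2].

We quote the following from [DV], with the numbering of the November 2006 arXiv version.

- **(F1)** $B$ lies in the multiplier algebra of $A$ and in the domain of $S$, and $S|_B$ is the antipode of $B$. In particular $S(B)=B$. (Proposition 2.2 and the discussion after it.)
- **(F2)** The elements of $B$ are $\sigma$-entire, and $\sigma_{\pm i}(B)=B$. (Corollary 2.4 and the sentence after it.)
- **(F3)** If $B$ is proper, then $B\subset\mathscr M_\varphi$. If also $\varphi|_B\ne0$, then $\varphi|_B$ is a left integral, and $B$ is invariant under $R$, $\sigma_z$, $\tau_z$ and multiplication by $\delta^z$, for all $z\in\mathbb C$. (Theorem 2.10.)
- **(F4)** If $B$ is proper, self-adjoint and dense in $A$, then $(A,\Delta)$ is its completion. (Corollary 2.11.)
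- **(F5)** Every \*-algebraic quantum group is spanned by joint eigenvectors as in Theorem A. (Theorem 3.5.)

## 3. Three preparatory lemmas

Let $\mathcal F=\{(\iota\otimes\mu)(W^*):\mu\in\mathcal B(H)_*\}\subset A$.

**Lemma 1.** *If an imbedded algebra $B$ contains a non-zero element of $A$ or of $\mathscr N_\varphi$, then $B$ is proper. Moreover, every $a\in B$ can then be written as*

$$a=\textstyle\sum_k u(\Lambda s_k,\eta_k),\qquad s_k\in B,\ \eta_k\in H.\tag{5}$$

*Proof.* Let $X$ be $A$ or $\mathscr N_\varphi$, and let $0\neq x\in B\cap X$. Choose $c\in B$ and $\rho\in M_*$ with $\rho(cx)=1$. Then $y=L_{\rho(c\,\cdot)}(x)$ lies in $B\cap X$, and $\varepsilon(y)=1$.

For $b\in B$, write $\Delta(y)(S^{-1}(b)\otimes1)=\sum v_k\otimes w_k$ in $B\odot B$, with the $v_k$ linearly independent. Then $w_k\in L(y)\subset X$. The antipode identity gives $b=\sum S(v_k)w_k$. By (F1), or because $\mathscr N_\varphi$ is a left ideal, we get $B\subset X$. By (F3), in both cases $B\subset\mathscr N_\varphi$.

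Now fix $b\in B$ with $\varphi(b^*b)=1$. For $a\in B$, write $a\otimes b=\sum(1\otimes t_k)\Delta(s_k)$. Multiply on the left by $1\otimes b^*$ and apply $\iota\otimes\varphi$. This gives (5) with $\eta_k=\Lambda(t_k^*b)$. Hence $B\subset\mathcal F\subset A$. ∎

Define $\epsilon:\mathcal F\to\mathbb C$ by $\epsilon((\iota\otimes\mu)(W^*))=\mu(1)$. This is well defined because $1$ lies in the σ-weak closure of $\{(\rho\otimes\iota)(W^*):\rho\in M_*\}$.

The pentagon equation gives $W_{13}^*W_{12}^*=W_{23}W_{12}^*W_{23}^*$. Hence

$$(\iota\otimes\mu_2)(W^*)\,(\iota\otimes\mu_1)(W^*)=(\iota\otimes\mu)(W^*),\qquad \mu(y)=(\mu_1\otimes\mu_2)(W(y\otimes1)W^*).$$

So $\mathcal F$ is an algebra, and $\epsilon$ is a character on it. It need not be bounded.

**Lemma 2.** *Let $B_1$ be proper and $B_2$ imbedded, with counits $\varepsilon_1,\varepsilon_2$. Then $\varepsilon_1=\epsilon|_{B_1}$. If $c_k\in B_1$, $d_k\in B_2$ and $\sum c_kd_k=0$, then $\sum\varepsilon_1(c_k)\varepsilon_2(d_k)=0$.*

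*Proof.* Choose $b\in B_2$ and $\xi,\eta\in H$ with $\langle b\xi,\eta\rangle=1$. Put $y=u(\xi,b^*\eta)$, so that $\epsilon(y)=1$.

For $d\in B_2$, write $d\otimes b=\sum(1\otimes t_j)\Delta(s_j)$ with $s_j,t_j\in B_2$. Applying $\varepsilon_2\otimes\iota$ gives $\sum t_js_j=\varepsilon_2(d)b$. Also

$$(d\otimes b)W^*=\textstyle\sum(1\otimes t_j)W^*(1\otimes s_j).$$

Therefore $dy=\sum u(s_j\xi,t_j^*\eta)$ lies in $\mathcal F$, and $\epsilon(dy)=\varepsilon_2(d)$.

In the special case $B_2=B_1\subset\mathcal F$, this proves $\varepsilon_1=\epsilon|_{B_1}$. For the last assertion, apply $\epsilon$ to $\sum c_k(d_ky)=0$. ∎

For a proper $B$, define a set of normal functionals by

$$\mathcal L=\{\varphi(g\,\cdot\,a):g,a\in B\}=\{\omega_{\Lambda a,\Lambda(g^*)}|_M:g,a\in B\}.$$

**Lemma 3.** *Let $B$ be proper. For each $f\in B$ there is a unique $\omega_f\in M_*$ with $\omega_f(x)=\varphi(fx)$ for all $x\in\mathscr N_\varphi$. We have $\mathcal L=\{\omega_f:f\in B\}$, so $\mathcal L$ is a vector space. Moreover,*

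$$\omega_{\sigma_i(a)}(x^*)=\langle\Lambda a,\Lambda x\rangle\qquad(a\in B,\ x\in\mathscr N_\varphi).\tag{6}$$

*If $e,f\in B$ and $e\otimes f=\sum(s_k\otimes1)\Delta(t_k)$ with $s_k,t_k\in B$, then*

$$e\,T_{\omega_f}(x)=\textstyle\sum_k\omega_{t_k}(x)\,s_k\qquad(x\in M).\tag{7}$$

*Proof.* For $x\in\mathscr N_\varphi$, the KMS identity gives $\varphi(gxa)=\varphi(\sigma_i(a)gx)$. By (F2) and local units, the products $\sigma_i(a)g$ are exactly the elements of $B$. Since $\mathscr N_\varphi$ is σ-weakly dense, the first two assertions follow.

For (6), choose $g\in B$ with $\sigma_i(a)g=\sigma_i(a)$. Then

$$\omega_{\sigma_i(a)}(x^*)=\varphi(gx^*a)=\varphi(x^*a\,\sigma_{-i}(g))=\varphi(x^*a).$$

For (7), let $x\in\mathscr N_\varphi$ and $\rho\in M_*$. Then

$$\rho(eT_{\omega_f}(x))=\varphi\big((\rho\otimes\iota)((e\otimes f)\Delta(x))\big)=\sum_k\varphi\big(L_{\rho(s_k\cdot)}(t_kx)\big)=\sum_k\rho(s_k)\varphi(t_kx).$$

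Both sides of (7) are normal in $x$, so (7) holds on $M$. ∎

## 4. Non-vanishing, and self-adjointness of the closure

**Proposition 4.** *If $B$ is proper, then $\varphi|_B\neq0$ and $\overline B$ is a C\*-algebra.*

*Proof.* Let $p,r\in M$ be the projections onto $\overline{BH}$ and $\overline{B^*H}$. Thus $b=pb=br$ for $b\in B$. Let $P$ be the projection onto $H_0=\overline{\Lambda(B)}$. Put

$$C_0=\{m\in M:\ mB+Bm+m^*B+Bm^*\subset B\},\qquad C=\overline{C_0}.$$

Then $C$ is a C\*-algebra, and it commutes with $p$ and $r$.

**Step 1: for each $a\in B$ there is $m\in C$ with $ap=mp$ and $ra=rm$.**

Let $s,t,c\in B$. By (4), $u(\Lambda s,\Lambda t)$ multiplies $B$ into $B$ on both sides. By (2),

$$S(u(\Lambda s,\Lambda t)^*c)=S(c)\,u(\Lambda t,\Lambda s)\in B.$$

Since $S$ is injective and $S(B)=B$, we get $u(\Lambda s,\Lambda t)^*c\in B$. In the same way $c\,u(\Lambda s,\Lambda t)^*\in B$. Hence $u(\Lambda s,\Lambda t)\in C_0$, and $u(\Lambda s,\eta)\in C$ for all $\eta\in H_0$.

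Write $a$ as in (5) and put $m=\sum u(\Lambda s_k,P\eta_k)\in C$. By (4), $(a-m)B=0=B(a-m)$. This proves Step 1.

**Step 2: $\varphi|_B\ne0$.**

Suppose $\varphi(B)=0$. Then every $\omega\in\mathcal L$ vanishes on $C_0$, hence on $C$. Also $\omega(rx)=\omega(x)$ for all $x\in M$, because $gr=g$ for $g\in B$.

Take $a$ and $m$ as in Step 1. Then $(ra)^*=m^*r=rm^*$, so (6) gives

$$\|\Lambda(ra)\|^2=\langle\Lambda a,\Lambda(ra)\rangle=\omega_{\sigma_i(a)}(rm^*)=\omega_{\sigma_i(a)}(m^*)=0.$$

Thus $ra=0$. If $e\in B$ and $ea=a$, then $a=era=0$. So $B=0$, a contradiction.

Now (F3) applies in full. It gives $\sigma_t(p)=\tau_t(p)=p$ and $R(p)=r$. It also gives $B\subset\mathscr M_\psi$ and $\psi|_B\neq0$.

**Step 3: $D=\overline{Bp}$ is a C\*-algebra whose σ-weak closure contains $p$.**

By Step 1, $D$ is contained in the C\*-algebra $Cp$. By the definition of $C_0$, it is a closed two-sided ideal there. Hence it is self-adjoint. It acts non-degenerately on $pH$, because $BpB=B^2=B$.

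**Step 4: $\Delta(p)(p\otimes1)=p\otimes p$.**

The equality $\Delta(B)(B\otimes1)=B\odot B$ implies

$$p\otimes p\le\Delta(p),\qquad (1\otimes(1-p))\Delta(z)(p\otimes1)=0\quad(z\in\overline B).\tag{8}$$

Since $p$ is in the centralizer of $\varphi$, it multiplies $\mathscr M_\varphi$ into itself on both sides. For $x\in\mathscr M_\varphi$ we have $\varphi(px)=\varphi(xp)=\varphi(pxp)$.

Fix $a\in B$ and put $z=pa^*a\in\mathscr M_\varphi$. By Step 3, $pa^*\in\overline{Bp}$, so $z\in\overline B$. Let $\rho$ be a normal state with $\rho(p)=1$, and put $w=L_\rho(zp)\geq0$. By (8),

$$wp=L_\rho(z)p,\qquad pL_\rho(z)=L_\rho(z).$$

Therefore

$$\varphi(pwp)=\varphi(pL_\rho(z)p)=\varphi(L_\rho(z))=\varphi(z)=\varphi(zp)=\varphi(w)<\infty.$$

Faithfulness of $\varphi$ gives $(1-p)w(1-p)=0$. Since $\rho$ was arbitrary and $zp=(ap)^*(ap)$, we obtain

$$\Delta(ap)(p\otimes(1-p))=0\qquad(a\in B).$$

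By Step 3 we may replace $ap$ by $p$. Together with (8), this proves Step 4.

**Step 5: $p=r$.**

For $a,b\in B$, put $y=(\psi\otimes\iota)((ap\otimes1)\Delta(b))$. Since $b=pb$, Step 4 gives $y=py$. Hence $S(y)=S(y)S(p)=S(y)r$. By (3) and Step 4,

$$S(y)=(\psi\otimes\iota)(\Delta(ap)(b\otimes1))=(\psi\otimes\iota)(\Delta(a)(b\otimes1))\,p.$$

Since $\psi|_B\ne0$, these elements span $Bp$. So $Bp(1-r)=0$, and Step 3 gives $p\le r$. Applying $R$ gives $r\le p$.

Thus $B=Br=Bp$, and $\overline B=D$ is a C\*-algebra. ∎

## 5. Proofs of Theorems A and B

Fix a proper algebra $B$, and let $N$ be its σ-weak closure. By Proposition 4, $N$ is self-adjoint, with unit $p$. In particular, if $x\in N$ and $xB=0$ or $Bx=0$, then $x=0$.

**Lemma 5.**

1. *If $\omega\in\mathcal L$ and $c,d\in N$, then $\omega(c\,\cdot\,d)\in\overline{\mathcal L}$.*
2. *Every linear functional on a finite-dimensional subspace of $N$ is the restriction of an element of $\mathcal L$.*
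3. *If $e\in\overline B$ and $\omega\in\overline{\mathcal L}$, then $x\mapsto eT_\omega(x)$ is a compact operator on the Banach space $M$.*

*Proof.* (1) Write $\omega=\omega_{\Lambda a,\Lambda(g^*)}$ with $a,g\in B$. It suffices to note that $d\Lambda a\in\overline{\Lambda(B)}$ and $c^*\Lambda(g^*)\in\overline{\Lambda(B^*)}$.

(2) It suffices to show that $\mathcal L$ separates the points of $N$. Suppose $x\in N$ is killed by $\mathcal L$. By part (1), so is $a^*x^*x$ for every $a\in B$. By (6),

$$0=\omega_{\sigma_i(a)}(a^*x^*x)=\|\Lambda(xa)\|^2.$$

So $xB=0$, and $x=0$.

(3) By (7), this operator is a norm limit of operators of finite rank. ∎

**Lemma 6.** *Let $B_1\subset\overline B$ and $B_2\subset N$ be imbedded algebras. For $a\in B_1$ and $b\in B_2$, the spaces $aL(b)$ and $L(b)a$ are finite-dimensional.*

*Proof.* The algebra $B_1$ is proper. Choose $c,e\in B_1$ and $d\in B_2$ with $\varepsilon_1(c)=\varepsilon_2(d)=1$ and $ea=a$. Write

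$$(1\otimes c)\Delta(a)=\sum_k a_k\otimes c_k\in B_1\odot B_1,\qquad \Delta(b)(1\otimes d)=\sum_j b_j\otimes d_j\in B_2\odot B_2.$$

Then $\sum\varepsilon_1(c_k)a_k=a$ and $\sum\varepsilon_2(d_j)b_j=b$.

By Lemmas 2 and 5(2), there is $\omega_0\in\mathcal L$ with

$$\omega_0(c_kd_j)=\varepsilon_1(c_k)\varepsilon_2(d_j)\qquad\text{for all }k,j.$$

Put $\omega=\omega_0(c\,\cdot\,d)\in\overline{\mathcal L}$.

Let $\rho\in M_*$ and $x=aL_\rho(b)$. By coassociativity,

$$(1\otimes c)\Delta(x)(1\otimes d)=\sum_{k,j}a_kL_\rho(b_j)\otimes c_kd_j.$$

Applying $\iota\otimes\omega_0$ gives $T_\omega(x)=x$. Also $ex=x$. Neither $e$ nor $\omega$ depends on $\rho$. So $aL(b)$ lies in the fixed space of the compact operator $eT_\omega$, and is therefore finite-dimensional.

Since $\overline B$ and $N$ are self-adjoint, the same argument applies to $B_1^*$ and $B_2^*$. Taking adjoints gives the assertion for $L(b)a$. ∎

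**Proposition 7.** *If $B'\subset N$ is imbedded, then $BB'+B'B\subset B$. If moreover $B'\subset\overline B$, then $B'\subset B$.*

*Proof.* Let $b\in B'$, and let $\varepsilon'$ be the counit of $B'$. Choose $a\in B$ and $d\in B'$ with $\varepsilon(a)=\varepsilon'(d)=1$.

The space $aL(b)$ is finite-dimensional by Lemma 6. It lies in $N$, because each normal map $aL_\rho$ sends $B$ into $B$.

Write $\Delta(b)(1\otimes d)=\sum b_j\otimes d_j$ in $B'\odot B'$. If $aL_\rho(b)=0$, then $\sum\rho(b_j)ad_j=0$, and Lemma 2 gives

$$\rho(b)=\textstyle\sum\rho(b_j)\varepsilon'(d_j)=0.$$

So $aL_\rho(b)\mapsto\rho(b)$ is a well-defined functional on $aL(b)$. By Lemma 5(2), it is the restriction of some $\omega_0\in\mathcal L$.

The functional $\omega=\omega_0(a\,\cdot)$ lies in $\mathcal L$, and

$$\rho(T_\omega b)=\omega(L_\rho b)=\rho(b)\qquad(\rho\in M_*).$$

Thus $b=T_\omega(b)$. By (7), $eb\in B$ for every $e\in B$. So $BB'\subset B$. Applying this to $B^*$ and $(B')^*$ gives $B'B\subset B$.

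Now suppose that $B'\subset\overline B$, and let $b\in B'$. It suffices to find $e\in B$ with $eb=b$. This time choose $a\in B$ with $\psi(a)=1$. By Lemma 6, with $B_1=B'$ and $B_2=B$, the space

$$F=(L(a)\cap B)\,b+\mathbb Cb\subset N$$

is finite-dimensional. So there are $c_1,\dots,c_n\in B$ such that $x\mapsto(c_1x,\dots,c_nx)$ is injective on $F$.

Using a local unit, choose $g\in B$ with $(g\otimes c_k)\Delta(a)=(1\otimes c_k)\Delta(a)$ for all $k$. Put

$$e=(\psi\otimes\iota)((g\otimes1)\Delta(a))\in B.$$

The tensor $(g\otimes1)\Delta(a)$ lies in $B\odot B$, so in this formula $\psi$ can be replaced by a normal functional. Hence $e\in L(a)\cap B$. By right invariance,

$$c_ke=(\psi\otimes\iota)((1\otimes c_k)\Delta(a))=c_k.$$

Thus $eb-b\in F$ is killed by every $c_k$, and so $eb=b$. ∎

**Proof of Theorem A.** Clearly (3) implies (1) and (2).

Assume (1) or (2). By Lemma 1, $B$ is proper. By Proposition 4, $\varphi|_B\ne0$ and $B^*\subset\overline B$. Proposition 7, applied to $B'=B^*$, gives $B^*=B$. Since $\Delta$ is a \*-homomorphism and $\varphi$ is positive, (F3) now gives (3).

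The invariance and eigenvector statements follow from (F3) and (F5). Finally, $H_0=\overline{\Lambda(B)}$ is the GNS space of $\varphi|_B$. The normal representation of $N$ on $H_0$ is faithful, because $xB=0$ implies $x=0$. It therefore identifies $\overline B$ and $N$ with the reduced C\*-algebra and the von Neumann algebra of $B$. ∎

**Proof of Theorem B.** By Proposition 7, it remains to show that a proper $B'\subset N$ lies in $\overline B$.

Let $s\in B'$. For $b\in B$ we have $sb\in B$, so

$$J\sigma_{i/2}(b)^*J\,\Lambda s=\Lambda(sb)\in H_0.$$

Since $\sigma_{i/2}(B)^*=B$, it follows that $JNJ\,\Lambda s\subset H_0$. In particular,

$$\Lambda s=\Lambda(sp)=JpJ\,\Lambda s\in H_0.$$

By Theorem A and formula (1), any proper algebra is spanned by the elements $u(\Lambda s,\Lambda t)$ with $s,t$ in that algebra. Applying this to both $B'$ and $B$ gives

$$B'\subset\operatorname{span}u(H_0,H_0)\subset\overline B.\qquad∎$$

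**Proof of the Corollary.** Part (1) is Theorem B. An isomorphism carries a dense proper algebra to a dense proper algebra, so (2) follows from (1).

For (3), let $(\alpha_t)$ be the group and let $0\ne a\in\mathcal O$. By (2), each $\alpha_t$ preserves $\mathcal O$.

Closing up in countably many steps, choose a \*-subalgebra $B\subset\mathcal O$ of countable dimension such that:

- $a\in B$, and $\alpha_t(B)=B$ for $t\in\mathbb Q$;
- $B\odot B$ is invariant under the four canonical maps and their inverses.

Then $B$ is proper. By continuity, $\alpha_t(B)\subset\overline B$ for all real $t$. Theorem B gives $\alpha_t(B)\subset B$.

By Baire's theorem, the elements $\alpha_t(a)$, for $t$ in some interval, span a finite-dimensional space. Hence $K_s=\operatorname{span}\{\alpha_t(a):|t|<s\}$ is finite-dimensional for small $s>0$. Choose $s$ with $\dim K_s$ minimal, as in [DV, Proposition 2.3]. Then $K_s=K_{s/2}$, so this space is invariant under $\alpha_t$ for $|t|<s/2$, and hence for all $t$. A bounded continuous one-parameter group on a finite-dimensional space is diagonalizable. ∎

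## 6. Proof of Theorem C

Write $\mathbb K$ for the compact operators on $H$, and $\Sigma$ for the flip on $H\otimes H$. Regularity means that the slices $(\iota\otimes\mu)(\Sigma W)$, with $\mu\in\mathcal B(H)_*$, have closed span $\mathbb K$.

### Algebraic implies regular

This direction is standard. Let $\mathcal O$ be the dense \*-algebraic quantum group and let $b,c\in\mathcal O$. Write $c\otimes\sigma_{-i}(b^*)=\sum\Delta(s_k)(t_k\otimes1)$. For $x\in\mathcal O$, the adjoint of $(\iota\otimes\omega_{\Lambda b,\Lambda c})(\Sigma W)$ sends $\Lambda x$ to

$$\Lambda\big((\iota\otimes\varphi)((1\otimes b^*)\Delta(x)(c\otimes1))\big)=\textstyle\sum\varphi(xs_k)\Lambda t_k.$$

These operators have the same span as the rank-one operators $\Lambda x\mapsto\varphi(xs)\Lambda t$, with $s,t\in\mathcal O$. That span is dense in $\mathbb K$.

### Regular implies algebraic

Assume that $W$ is regular, and let $h\in A$ be a group-like projection. The expectations used below are familiar from the theory of group-like projections and idempotent states [LV2, FK]. The finiteness argument for (10) is in the spirit of [DKSS].

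**Step 1: compactness.**

By [BS, Proposition 3.6], $W$ is a multiplier of $A\otimes\mathbb K$, and $(A\otimes1)W(1\otimes\mathbb K)\subset A\otimes\mathbb K$. For $e\in A$,

$$eT_{\omega_{\xi,\eta}}(x)=(e\otimes\langle\eta|)\,W^*(1\otimes x)W\,(1\otimes|\xi\rangle).$$

First approximate $(e\otimes\langle\eta|)W^*$ in norm by a sum $\sum e_k\otimes\langle\eta_k|$ with $e_k\in A$. Then approximate each $(e_k\otimes1)W(1\otimes|\xi\rangle)$ by a sum $\sum_l e_{kl}\otimes|\xi_{kl}\rangle$. So the displayed map is a norm limit of finite-rank maps $x\mapsto\sum\langle x\xi_{kl},\eta_k\rangle e_{kl}$. Therefore

$$x\mapsto eT_\omega(x)\ \text{ is compact on }M\qquad(e\in A,\ \omega\in M_*).\tag{9}$$

**Step 2: the two coset algebras.**

The algebra $\mathbb Ch$ is proper. So $\varphi(h)<\infty$, and $h$ is fixed by $\sigma_t$, $\tau_t$ and $R$. Normalize $\varphi(h)=1$. Put

$$\theta=\varphi(h\,\cdot\,h),\qquad \mathcal K=\{\omega\in M_*:\omega=\omega(h\,\cdot\,h)\},$$

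$$Q_1=\{x\in M:\ \Delta(x)(1\otimes h)=x\otimes h=(1\otimes h)\Delta(x)\},\qquad Q_2=R(Q_1).$$

Both $Q_i$ are von Neumann algebras. For $\omega\in\mathcal K$, the map $T_\omega$ is a $Q_1$-bimodule map, and $L_\omega$ is a $Q_2$-bimodule map.

Let $E_1=T_\theta$. By (7), $hE_1(x)=\theta(x)h$. Since $\Delta E_1=(\iota\otimes E_1)\Delta$, we get

$$(1\otimes h)\Delta(E_1x)=E_1(x)\otimes h.$$

Taking adjoints gives the other identity defining $Q_1$. So $E_1$ is a normal conditional expectation onto $Q_1$. Likewise $E_2=RE_1R=L_{\theta R}$ is one onto $Q_2$. They commute and preserve $A$. Hence $A$ has σ-weakly dense intersection with each of $Q_1$, $Q_2$ and $Q_1\cap Q_2$.

By (9), left multiplication by any $e\in Q_1\cap A$ is compact on $Q_1$. So the spectrum of $e$ can accumulate only at $0$. For a projection $z\in Q_1\cap A$, the space $zQ_1$ is finite-dimensional, and therefore equals its dense subspace $z(Q_1\cap A)$. Thus $Q_1zQ_1$ is a finite-dimensional ideal of $Q_1$ contained in $A$.

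It follows that $Q_1$ is a product of matrix algebras, and that $Q_1\cap A$ is their $c_0$-sum. The same holds for $Q_2$. Write $Q_i^0$ for the corresponding algebraic direct sums.

**Step 3: compact supports.**

Let $\mathcal Z$ be the set of projections in $Q_1\cap Q_2\cap A$. It is contained in $Q_1^0\cap Q_2^0$. It contains $h$, is $R$-invariant, is closed under finite joins, and has supremum $1$. Put

$$M_0=\bigcup_{z\in\mathcal Z}zMz.$$

This is an $R$-invariant \*-algebra. It contains $Q_1^0$ and $Q_2^0$, because on each matrix block the increasing net $\mathcal Z$ is eventually the identity.

We claim that

$$(z'\otimes1)\Delta(z),\ \ (1\otimes z')\Delta(z)\ \in M_0\odot M_0\qquad(z,z'\in\mathcal Z).\tag{10}$$

Since $\Delta E_1E_2=(E_2\otimes E_1)\Delta$, we have $\Delta(z)\in Q_2\mathbin{\bar\otimes}Q_1$. Let $c\in Q_2^0$ be the central support of $z'$ in $Q_2$. Since $L(z)\subset A$, the element $(c\otimes1)\Delta(z)$ is a projection in $cQ_2\odot(Q_1\cap A)$. A projection in a $c_0$-sum has only finitely many non-zero components. So it lies in $Q_2^0\odot Q_1^0$. This proves the first half of (10), and the second follows by applying $R$ and adjoints.

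If $x=zxz$ and $X=(1\otimes z)\Delta(z)$, then $(1\otimes z)\Delta(x)(1\otimes z)=X\Delta(x)X^*$. So (10) shows that for all $x\in M_0$ and $z_1,z_2\in\mathcal Z$ there is $z_3\in\mathcal Z$ with

$$(1\otimes z_1)\Delta(x)(1\otimes z_2)\in z_3Mz_3\mathbin{\bar\otimes}z_3Mz_3.\tag{11}$$

Call $\omega\in M_*$ *compactly supported* if $\omega=\omega(z\,\cdot\,z)$ for some $z\in\mathcal Z$. By (11), $T_\omega(M_0)\subset M_0$ for every such $\omega$.

**Step 4: the algebra $\mathcal O$.**

Define

$$\mathcal O=\{a\in M_0:\ \Delta(a)(M_0\odot M_0)+(M_0\odot M_0)\Delta(a)\subset M_0\odot M_0\}.$$

This is an $R$-invariant \*-algebra, and it contains $\mathcal Z$ by (10). For $a\in\mathcal O$ we can write $\Delta(a)=\Delta(z)\Delta(a)\Delta(z)$ with $z\in\mathcal Z$. So by (10), multiplying $\Delta(a)$ on either side by $b\otimes1$ or $1\otimes b$, with $b\in M_0$, gives an element of $M_0\odot M_0$.

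Let $\omega$ be compactly supported and $a\in\mathcal O$. For $z\in\mathcal Z$,

$$(z\otimes1)\Delta(T_\omega a)=(\iota\otimes T_\omega)((z\otimes1)\Delta(a))\in M_0\odot M_0.$$

The same holds with $z\otimes1$ on the right. So $T_\omega(\mathcal O)\subset\mathcal O$. By applying $R$, also $L_\omega(\mathcal O)\subset\mathcal O$.

For $a,b\in\mathcal O$, write $(1\otimes b)\Delta(a)=\sum x_k\otimes y_k$ with both families linearly independent in $M_0$. Their dual functionals can be chosen normal and compactly supported. Then

$$x_k=T_{\omega_k(b\,\cdot)}(a),\qquad y_k=bL_{\rho_k}(a)$$

for compactly supported $\omega_k,\rho_k$. So $x_k,y_k\in\mathcal O$. Using $R$ and adjoints, we conclude that all four canonical maps send $\mathcal O\odot\mathcal O$ into itself.

**Step 5: if $a\in M_0$, and $T_\omega a=a$ or $L_\omega a=a$ for some $\omega\in\mathcal K$, then $a\in\mathcal O$.**

By applying $R$, we may assume $T_\omega a=a$. Fix $z\in\mathcal Z$. By (9), the space

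$$Y=\{y\in zM:T_\omega y=y\}$$

is finite-dimensional. It is a right $Q_1$-module. Its subspaces $Yz'$, for $z'\in\mathcal Z$, increase and have σ-weakly dense union. So $Y=Yz'$ for some $z'$.

Since $T_\omega$ commutes with every $L_\rho$, we have $zL(a)\subset Y$. Hence $(1\otimes z)\Delta(a)$ lies in $M\odot Y$ and equals $(1\otimes z)\Delta(a)(1\otimes z')$. By (11), it lies in $M_0\odot M_0$. The same argument applies to $a^*$, so $a\in\mathcal O$.

**Step 6: $\Lambda(\mathcal O)$ is dense in $H$.**

The expectation $E_2$ preserves $\varphi$. So $\varphi$ is semifinite on $Q_2$, and $Q_2$ is $\sigma$-invariant by Takesaki's theorem. Each central projection $c$ of $Q_2$ lying in $Q_2^0$ therefore has finite weight and is fixed by $\sigma$. The union of the corners $cMc$ is $M_0$. It follows that $M_0\subset\mathscr M_\varphi$. Since $\Lambda(cxc)=cJcJ\Lambda x$ for $x\in\mathscr N_\varphi$, the space $\Lambda(M_0)$ is dense in $H$.

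Put $\lambda(\omega)=(\omega\otimes\iota)(W^*)$, so that $\lambda(\omega)\Lambda x=\Lambda(L_\omega x)$. The space $\mathcal K$ is closed under convolution, because $h\otimes h\le\Delta(h)$. It is also norm closed and invariant under $\tau$, $R$ and the adjoint operation $\omega\mapsto\bar\omega$. Its $\tau$-entire elements are therefore dense, and for these

$$\lambda(\omega)^*=\lambda(\bar\omega\circ S^{-1})\in\lambda(\mathcal K).$$

So $\overline{\lambda(\mathcal K)}$ is a C\*-algebra, densely spanned by the self-adjoint elements of $\lambda(\mathcal K)$.

This C\*-algebra is non-degenerate. Indeed, if $\eta\perp\lambda(\mathcal K)H$, then $h\,u(\eta,\eta)\,h=0$. Applying $\epsilon$, with $\epsilon(h)=1$ by Lemma 2, gives $\|\eta\|^2=0$.

Let $\omega\in\mathcal K$ with $\lambda(\omega)$ self-adjoint, and let $c$ be as above. Then $L_\omega$ preserves $cMc$. It is compact there, by (9) and the symmetry $R$. It is also symmetric for the continuous inner product $\varphi(y^*x)$.

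We now use the Krein–Lax theorem [La]: a compact operator on a Banach space that is symmetric for a continuous inner product extends to a compact operator on the Hilbert space completion, with the same eigenvectors for non-zero eigenvalues. By Step 5, applied to scalar multiples of $\omega$, all these eigenvectors lie in $\mathcal O$. Hence

$$\lambda(\omega)\Lambda(cMc)\subset\overline{\Lambda(\mathcal O)}.$$

Varying $c$ and $\omega$ and using non-degeneracy gives $\overline{\Lambda(\mathcal O)}=H$.

**Step 7: $\mathcal O$ is dense in $A$, and $S(\mathcal O)=\mathcal O$.**

Let $a\in\mathcal O$. The space $\{L_\omega a:\omega\in\mathcal K\}$ is finite-dimensional, because $(h\otimes1)\Delta(a)\in\mathcal O\odot\mathcal O$. It contains $a$, since $\overline{\lambda(\mathcal K)}$ is a non-degenerate C\*-algebra. Applying this to $R(a)$, we find $\omega\in\mathcal K$ with $a=T_\omega(a)$.

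By Step 6, $\omega$ agrees with $\varphi(b^*\,\cdot)$, for some $b\in\mathcal O$, on the finite-dimensional space $hL(a)\subset\mathcal O$. Therefore

$$a=(\iota\otimes\varphi)((1\otimes b^*h)\Delta(a))=u(\Lambda a,\Lambda(hb)).$$

Conversely, $u(\Lambda\mathcal O,\Lambda\mathcal O)\subset\mathcal O$ by (1) and Step 4. Thus

$$\mathcal O=\operatorname{span}u(\Lambda\mathcal O,\Lambda\mathcal O).$$

So $\mathcal O$ is a dense subspace of $A$. Since $\mathcal O^*=\mathcal O$, formula (2) shows that $\mathcal O$ lies in the domain of $S$ and that $S(\mathcal O)=\mathcal O$.

**Step 8: the canonical maps are bijective.**

By Step 4, $W^*$ preserves $\Lambda\mathcal O\odot\Lambda\mathcal O$. For $a,c\in\mathcal O$, write $(S(c)\otimes1)\Delta(a)=\sum c_k\otimes a_k$ in $\mathcal O\odot\mathcal O$. By (2) and (4),

$$S\big((\iota\otimes\omega_{\Lambda a,\eta})(W)\,c\big)=S(c)\,u(\Lambda a,\eta)=\textstyle\sum\langle\Lambda a_k,\eta\rangle c_k$$

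for every $\eta\in H$. Hence

$$W(\Lambda c\otimes\Lambda a)=\textstyle\sum\Lambda(S^{-1}(c_k))\otimes\Lambda a_k.$$

So $W$ also preserves $\Lambda\mathcal O\odot\Lambda\mathcal O$. Therefore $c\otimes a\mapsto\Delta(a)(c\otimes1)$ is a bijection of $\mathcal O\odot\mathcal O$. The other three canonical maps are bijective by applying $R$ and adjoints.

The product of $\mathcal O$ is non-degenerate, since $\mathcal O$ is a \*-subalgebra of a C\*-algebra. Coassociativity is inherited from $M$. So $\mathcal O$ is a dense proper multiplier Hopf \*-algebra, and by (F4) the quantum group $(M,\Delta)$ is its completion. ∎
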